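# Action growth of Born-Infeld black holes: optimal bounds by temperature times entropy

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the late-time growth rate $\dot I$ of the Wheeler-DeWitt action, including the electromagnetic boundary term with coefficient $\gamma$. We treat dyonic black holes of Born-Infeld theory, and of every causal nonlinear electrodynamics, in $d\ge4$ dimensions. For planar black holes we prove that $\dot I$ lies between two multiples of $TS$, uniformly in the mass, charges and couplings, and we find the optimal constants. At $\gamma=2/d$, where the on-shell action depends only on the metric, the result is $\frac{d-2}{d}TS\le\dot I\le\frac{2(d-2)}{d-1}TS$. In even dimensions, the neutral black hole is the fastest at given $TS$ exactly when $\frac1{d-1}\le\gamma\le\frac2{d-1}$. The bounds hold down to extremality, and also for magnetic black holes that violate Lloyd's bound. The lower bound extends to spherical horizons and to arbitrary neutral scalar hair.

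## 1 Introduction

Holography relates the growth of a black hole interior to the growth of complexity in the boundary theory. In the CA proposal, complexity is the action of the Wheeler-DeWitt (WDW) patch, $\mathcal C=I/\pi\hbar$ [1]. Two expectations guide this subject. One is Lloyd's bound $\dot I\le2M$ [1,2]. The other comes from circuit models, in which the entropy counts the qubits and the temperature sets their clock rate, so that $\dot I\sim TS$ [3].

Charged black holes test both expectations. Electric Born-Infeld (BI) black holes were treated in [4,5]. Goto et al. [6] found that the late-time rate of magnetic Reissner-Nordström black holes vanishes, and they added a Maxwell boundary term with coefficient $\gamma$ to repair this. Meng [7] computed the rate with this term for purely electric and purely magnetic BI black holes in even dimensions, and for dyons in four dimensions. His plots show that Lloyd's bound can fail for magnetic black holes. Liu and Lü [8] found in several examples that $\gamma=\frac12$ restores electromagnetic duality, and conjectured that this is general. A general formula for black holes with an inner horizon was obtained in [9,10].

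General inequalities are scarcer. Yang [11] derived Lloyd's bound from the strong energy condition for a restricted class of black holes. Liu, Lü, Ma and Tan [12] proposed bounds involving the thermodynamic volume and $\partial\dot I/\partial S$, and checked them on exact solutions. Fan and Guo [13] obtained upper bounds involving $TS$ and its inner-horizon value, but for a functional different from the action. To our knowledge, the relation $\dot I\sim TS$, which motivated the boundary term, has not been established for a general class of charged black holes.

In this paper we establish it with optimal constants. Write $d=2n+2$, take $0\le\gamma\le1$, and define

$$
a_-=\min\{1-\gamma,\,n\gamma\},\qquad a_+=\max\{1-\gamma,\,n\gamma\},\qquad c_d=\frac{2(d-2)}{d-1}.
$$

We prove that the non-extremal planar dyonic black holes of any causal nonlinear electrodynamics obey

$$
\boxed{\;a_-\,TS\;\le\;\dot I\;\le\;\max\{2a_+,\,c_d\}\,TS\;}\tag{1}
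$$

In even dimensions the upper constant is optimal in each causal theory, and BI theory attains the lower one. Unlike Lloyd's bound, (1) also bounds the rate from below, and it fixes how the rate vanishes at extremality.

Section 2 computes the rate for a general electrodynamics. Section 3 proves (1) and its optimality. Section 4 treats hairy and spherical black holes, and section 5 summarizes. The consequences of causality that we need are derived in the appendix. We set $G=1$.

## 2 Dyonic black holes of nonlinear electrodynamics

We consider

$$
I=\frac1{16\pi}\int d^dx\sqrt{-g}\,\big[R-2\Lambda-Z+\mathcal L(F,\phi)\big],\qquad Z=\tfrac12G_{AB}(\phi)\,\partial\phi^A\!\cdot\partial\phi^B,\tag{2}
$$

with $\Lambda<0$ and $G_{AB}$ positive definite. The neutral scalars $\phi^A$, whose potential is included in $\mathcal L$, are kept for use in section 4.1. As in [6,7,8], we use the electromagnetic boundary term in its on-shell bulk form,

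$$
I_\gamma=-\frac{\gamma}{16\pi}\int d^dx\sqrt{-g}\;F\!\cdot\!\mathcal L_F,\qquad F\!\cdot\!\mathcal L_F\equiv\frac{d}{d\lambda}\mathcal L(\lambda F,\phi)\Big|_{\lambda=1}.\tag{3}
$$

The static ansatz is

$$
ds^2=-f(\rho)dt^2+\frac{d\rho^2}{f(\rho)}+r(\rho)^2d\Sigma_k^2,\qquad F=E(\rho)\,d\rho\wedge dt+pJ,\qquad\phi=\phi(\rho).
$$

Here $d\Sigma_k^2$ is an Einstein metric with Ricci eigenvalue $(2n-1)k$ and volume $\Omega$, and $J$ is its Kähler form. For planar horizons, $k=0$ and $J=\sum_jdx_j\wedge dy_j$. When $p=0$ no Kähler form is needed, and $d$ may be odd. We write $\omega=\Omega/16\pi$.

The magnetic field is $B=p/r^2$, and Gauss's law gives $D\equiv\partial\mathcal L/\partial E=q/r^{2n}$. Let $H(D,B,\phi)=DE-\mathcal L$, so that $E=H_D$ and $\mathcal L_B=-H_B$. The stress tensor is

$$
16\pi\,(T^t{}_t,\;T^\rho{}_\rho,\;T^x{}_x)=(-H-Z,\;-H+Z,\;-H-Z+s),\qquad s\equiv DH_D+\frac1nBH_B .
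$$

With a prime denoting $d/d\rho$, the Ricci tensor is

$$
R^t{}_t=-\frac{(r^{2n}f')'}{2r^{2n}},\qquad R^\rho{}_\rho=R^t{}_t-\frac{2nfr''}{r},\qquad R^x{}_x=\frac{(2n-1)k}{r^2}-\frac{(r^{2n-1}r'f)'}{r^{2n}} .
$$

Define

$$
m=-2n\omega\,r^{2n-1}r'f,\qquad K=\omega\,(r^{2n}f'-2r^{2n-1}r'f).
$$

For $k=0$, $K$ is the gravitational part of the scaling charge behind the planar Smarr relation [14]. The Einstein equations become

$$
2n\,r''/r=-\tfrac12G_{AB}\phi^{A\prime}\phi^{B\prime}\le0,\tag{4}
$$

$$
m'=\omega\big[r^{2n}(2\Lambda+H)-2n(2n-1)k\,r^{2n-2}\big],\tag{5}
$$

$$
K'=\omega\big[r^{2n}s-2(2n-1)k\,r^{2n-2}\big].\tag{6}
$$

Since $r$ is concave and unbounded, $r'>0$. Differentiating the definition of $m$ gives the identity

$$
2nK=(2n+1)m-\frac r{r'}\,m'+\frac{rr''}{r'^2}\,m.\tag{7}
$$

At the event horizon $\rho_+$ we have $m=0$ and $K=TS$. The interior is the maximal interval $(\rho_0,\rho_+)$ on which $f<0$, so $m>0$ there. We consider interiors that end at an inner horizon or at $r=0$. Without scalars this is automatic.

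We evaluate the action with the rules of [15,16], using affinely parametrized null normals and the time $t=t_L+t_R$. There are three contributions.

*Bulk.* At late times the bulk term grows at the rate $\omega\int_{\rho_0}^{\rho_+}r^{2n}\mathcal L_{\rm bulk}\,d\rho$, where $\mathcal L_{\rm bulk}$ includes (3). The Ricci tensor above, with (4) and (5), gives $R=-(r^{2n}f')'/r^{2n}+Z+2\Lambda+H$. Therefore

$$
r^{2n}\mathcal L_{\rm bulk}=-(r^{2n}f')'+r^{2n}\big[(1-\gamma)DH_D+\gamma BH_B\big].
$$

*Joints.* A tip of the patch contributes $-2\omega r^{2n}\ln(|f|/\alpha^2)$, where $\alpha$ normalizes the null normals. The past tip moves with $d\rho/dt=-f/2$ and approaches $\rho_+$, so its rate tends to $\omega r^{2n}f'|_{\rho_+}$. If there is an inner horizon, the future tip similarly gives $-\omega r^{2n}f'|_{\rho_0}$. The remaining joint terms and the null counterterm contribute $O(f\ln|f|)$, which vanishes at late times.

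*Singularity.* If there is no inner horizon, we end the patch on a cutoff surface, which is removed after $t\to\infty$. Its Gibbons-Hawking term grows at the rate $-\omega r^{2n}f'+2m$.

The terms containing $f'$ cancel in the sum. With a subscript $0$ denoting values at the inner end, we find

$$
\dot I=2m_0+(1-\gamma)X_e+\gamma X_m,\tag{8}
$$

$$
X_e=\omega\int_{\rho_0}^{\rho_+}r^{2n}DH_D\,d\rho,\qquad X_m=\omega\int_{\rho_0}^{\rho_+}r^{2n}BH_B\,d\rho .
$$

Here $X_e$ is the electric charge $Q=\omega q$ times the potential drop across the interior, and $X_m$ is its magnetic analogue. At an inner horizon $m_0=0$, and (8) agrees with [10].

Equation (6) shows that one combination of these integrals is fixed by the geometry:

$$
X\equiv X_e+\frac{X_m}{n}=TS-K_0+2(2n-1)k\,\omega\int_{\rho_0}^{\rho_+}r^{2n-2}d\rho.\tag{9}
$$

If $DH_D\ge0$ and $BH_B\ge0$, then (8) can be written as

$$
\dot I=2m_0+aX,\qquad a_-\le a\le a_+ .\tag{10}
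$$

Purely electric black holes have $a=1-\gamma$, and purely magnetic ones have $a=n\gamma$.

These two values coincide at $\gamma=2/d$, for a reason that needs no symmetry. In $\mathcal L$, rescaling $g^{\mu\nu}$ has the same effect as rescaling $F$. Hence $16\pi T^\mu{}_\mu=d(\mathcal L-Z)+2Z-2F\!\cdot\!\mathcal L_F$. The trace of the Einstein equations, $16\pi T^\mu{}_\mu=(2-d)R+2d\Lambda$, then gives

$$
I+I_{\gamma=2/d}=\frac1{8\pi d}\int d^dx\sqrt{-g}\,(R-Z)\tag{11}
$$

on every solution. The other boundary terms are geometric. Any duality that preserves the metric and $Z$ therefore preserves the WDW action at all times. For $d=4$ this confirms the conjecture of [8] for the theories (2). The invariance of the four-dimensional integrand is essentially an observation of Gaillard and Zumino [17].

## 3 Planar black holes of causal theories

In this section $k=0$ and there are no scalars, so we may take $r=\rho$. We assume that $\mathcal L$ is smooth, Lorentz and parity invariant, and vanishes at $F=0$. We call the theory *causal* if plane waves on constant backgrounds have non-negative energy and speed at most one. The appendix shows that, for $(q,p)\ne(0,0)$,

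$$
DH_D\ge0,\qquad BH_B\ge0,\qquad s>0,\qquad (r^{4n}s)'\ge0,\qquad \lim_{r\to0}H=\infty.\tag{12}
$$

Only (12) is used in this section.

Let $h(r)=-2\Lambda-H$. Since $rh'=2ns$, the function $h$ increases strictly from $-\infty$ to $-2\Lambda$. It has a single simple zero $r_e$, the extremal radius. For every $r_+>r_e$ there is a black hole, and (5) and (7) give

$$
m(r)=\omega\int_r^{r_+}x^{2n}h(x)\,dx,\qquad 2nK=(2n+1)m+\omega r^{2n+1}h.\tag{13}
$$

The function $m$ increases on $(0,r_e)$ and decreases afterwards, so there are one or two horizons. For spherical black holes in four dimensions this is known from [18].

### 3.1 Black holes with a single horizon

Here $m>0$ on $(0,r_+)$. Thus $r^{2n}h$ is integrable at the origin, and $m_0\ge0$ is finite. Since $|h|$ is decreasing on $(0,r_e)$,

$$
\frac{r^{2n+1}|h(r)|}{2n+1}\le\int_0^rx^{2n}|h(x)|\,dx\longrightarrow0\qquad(r\to0).
$$

Equation (13) then gives $2m_0=c_dK_0$. By (9), $X=TS-K_0\ge0$. Hence

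$$
\dot I=c_dK_0+a\,(TS-K_0),\qquad0\le K_0\le TS.\tag{14}
$$

So $\dot I/TS$ is a weighted mean of $c_d$ and $a$. Because $a_-\le n/(n+1)<c_d$, we obtain

$$
a_-\le\frac{\dot I}{TS}\le\max\{a_+,c_d\}.\tag{15}
$$

The neutral black hole has $X=0$ and $\dot I=c_dTS=2M$.

### 3.2 Black holes with two horizons

Now $m_0=0$ and $K_0=-|T_-|S_-$, where $T_-$ and $S_-$ belong to the inner horizon $r_-$. Therefore

$$
\dot I=a\,\big(TS+|T_-|S_-\big).\tag{16}
$$

The lower bound is immediate. For the upper bound we must control the inner horizon by the outer one.

Use the variable $v=r^{2n+1}$. The condition $m(r_-)=0$ reads $\int_{v_-}^{v_+}h\,dv=0$. By (12), the function

$$
g(v)\equiv v^3\frac{dh}{dv}=\frac{2n}{2n+1}\,r^{4n+2}s
$$

is strictly increasing. Introduce the linear function

$$
L(v)=\frac{(v_++v_-)v-2v_+v_-}{v_+-v_-}.
$$

It satisfies $L(v_\pm)=\pm v_\pm$, and it changes from negative to positive at one point $v_*$. Direct integration gives $\int_{v_-}^{v_+}L\,v^{-3}dv=0$. Using (13) and integrating by parts,

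$$
\begin{aligned}
\frac{2n}{\omega}\big(TS-|T_-|S_-\big)&=v_+h(r_+)+v_-h(r_-)=\int_{v_-}^{v_+}L\,\frac{dh}{dv}\,dv\\
&=\int_{v_-}^{v_+}\frac{L(v)}{v^3}\,\big[g(v)-g(v_*)\big]\,dv .
\end{aligned}
$$

The last integrand is positive except at $v_*$. Causality therefore implies

$$
|T_-|S_-<TS.\tag{17}
$$

For comparison, many asymptotically flat black holes obey $|T_-|S_-=TS$ [19]. Combining (16) and (17) gives $a_-\le\dot I/TS\le2a_+$. Together with (15), this proves (1).

As $r_+\to r_e$, an inner horizon exists and also approaches $r_e$. The zero of $h$ is simple and $\int h\,dv=0$, so $h(r_-)/h(r_+)\to-1$ and $X/TS\to2$. Near extremality, therefore,

$$
\frac{\dot I}{TS}\to2(1-\gamma)\quad(p=0),\qquad\frac{\dot I}{TS}\to2n\gamma\quad(q=0),\tag{18}
$$

for any real $\gamma$. With the neutral value $c_d$, this shows that the upper constant in (1) is optimal in every causal theory in even dimensions.

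Two exact statements about $\gamma$ follow in even dimensions. First, $\dot I/TS$ is bounded below by a positive constant if and only if $0<\gamma<1$. Second, no charged black hole exceeds the neutral value of this ratio if and only if $\max\{2(1-\gamma),2n\gamma\}\le c_d$, that is,

$$
\frac1{d-1}\le\gamma\le\frac2{d-1}.\tag{19}
$$

In four dimensions this window is $\frac13\le\gamma\le\frac23$.

### 3.3 Dyonic Einstein-Born-Infeld black holes

For $\mathcal L=\beta^2-\beta^2\sqrt{\det(\delta^\mu_\nu+F^\mu{}_\nu/\beta)}$ we obtain the black holes of [20], with

$$
H=\beta^2\big(\sqrt\Delta-1\big),\qquad\Delta=\Big(1+\frac{B^2}{\beta^2}\Big)^n+\frac{D^2}{\beta^2}.
$$

Here (12) can be checked directly. In particular,

$$
r^{4n}s=\frac{q^2+p^2(r^4+p^2/\beta^2)^{n-1}}{\sqrt\Delta}
$$

has a non-decreasing numerator and a decreasing denominator. Equation (8) gives the dyonic rate in every even dimension,

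$$
\dot I=2m_0+\omega\int_{r_0}^{r_+}\frac{(1-\gamma)q^2+n\gamma\,p^2(r^4+p^2/\beta^2)^{n-1}}{\sqrt{(r^4+p^2/\beta^2)^n+q^2/\beta^2}}\,dr,\tag{20}
$$

where $r_0$ is $0$ or $r_-$. At $\gamma=2/d$ the integral is fixed by (9):

$$
\dot I=\frac{(d-2)TS+(d+1)m_0}{d}\quad\text{(one horizon)},\qquad
\dot I=\frac{d-2}{d}\big(TS+|T_-|S_-\big)\quad\text{(two horizons)}.
$$

As a check, take $p=0$ and a single horizon. The field energy scales as $q^{(2n+1)/2n}$, so $m_0=M-\frac{2n}{2n+1}Q\Phi(0)$, where $\Phi$ is the electric potential. Then

$$
\dot I=2M-(1-\gamma)Q\Phi(r_+)-\Big(\frac{2n-1}{2n+1}+\gamma\Big)Q\Phi(0),
$$

which is the electric result of [7].

We can now show that the lower bound is attained. In BI theory $r^{2n}H$ is bounded at the origin. The integral $\omega\int_0^{r_+}x^{2n}h\,dx$ increases from a negative value to $+\infty$ as $r_+$ increases from $r_e$. There is therefore exactly one black hole of given charges with a single horizon and $m_0=0$. By (14) it has $\dot I=aTS$. Choosing it purely electric or purely magnetic gives $a=a_-$. Thus both constants in (1) are optimal for BI theory, at every $\beta$ and every $\Lambda<0$.

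Finally we compare with Lloyd's bound. If the field energy converges at infinity, (13) gives $K(\infty)=\frac{2n+1}{2n}M$. Since $K$ increases with $r$, it follows that $c_dTS\le2M$. In the window (19), our upper bound then implies Lloyd's.

For magnetic black holes with $d\ge6$ the field energy diverges, and Lloyd's bound can fail for every $\gamma\in[0,1]$. For example, $d=6$ and $q=0$ give

$$
m=M+\omega p^2r+\tfrac25\omega\Lambda r^5,
$$

where $M$ is the mass used in [7]. The black holes with two horizons have $M<0$, whereas $\dot I=2\gamma\omega p^2(r_+-r_-)\ge0$. They still obey (1).

## 4 Hairy and spherical black holes

### 4.1 Black holes with scalar hair

We now restore the scalars and allow $k=0$ or $1$. We assume only that $DH_D\ge0$ and $BH_B\ge0$ in the interior. The potential is arbitrary. Earlier calculations for hairy interiors use the Kasner form of the singularity [21], but we need no such expansion.

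Evaluating (9) and (10) at the cutoff gives

$$
\dot I\ge2m+a_-(TS-K).
$$

The interior has finite length in $\rho$, because $r'\ge r'(\rho_+)>0$. So the last term of (9) converges. Since $X$ is monotone in the cutoff, $K$ has a limit $K_0\in[-\infty,\infty)$.

If $K_0\le0$, then $m\ge0$ gives $\liminf\dot I\ge a_-TS$. This includes every interior that ends at an inner horizon.

If $K_0>0$, the interior ends at $r=0$. Use $r$ as the coordinate. The last term of (7) is non-positive by (4), so

$$
\frac d{dr}\Big(\frac m{r^{2n+1}}\Big)\le-\frac{2nK}{r^{2n+2}}.
$$

Integrating up to the horizon, where $m=0$, gives

$$
m(r)\ge2n\,r^{2n+1}\int_r^{r_+}\frac{K(x)}{x^{2n+2}}\,dx\;\longrightarrow\;\frac{c_d}{2}K_0\qquad(r\to0).
$$

Hence $\liminf\dot I\ge a_-TS+(c_d-a_-)K_0$, and the last term is positive. In both cases, as the cutoff is removed,

$$
\liminf\dot I\ge a_-\,TS\qquad(k=0,1).\tag{21}
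$$

For $p=0$ the same proof works with $1-\gamma$ in place of $a_-$. So with the original action, $\gamma=0$, all these electric black holes obey $\dot I\ge TS$. For $\gamma=2/d$ the proof uses only $s\ge0$, which is the null energy condition.

The restriction $k\ge0$ is necessary. Neutral hyperbolic black holes of negative mass have two horizons and $T>0$, but $\dot I=0$ by (8). An upper bound cannot be expected with hair, since the rate can diverge [12].

### 4.2 Four-dimensional spherical black holes

Take a causal theory without scalars, with $n=k=1$ and $\Lambda=-3/\ell^2$. The appendix gives $H\le s\le2H$. In particular $(r^2H)'=2r(H-s)\le0$. Define

$$
y(r)\equiv-\frac{m'}{\omega}=2+\frac{6r^2}{\ell^2}-r^2H.
$$

Then $y(r)\le y(r_+)-6(r_+^2-r^2)/\ell^2$ in the interior. Put $\delta=r_+-r_0$. Since $m_0=\omega\int_{r_0}^{r_+}y\,dr\ge0$, integrating this inequality gives

$$
TS=\frac\omega2\,r_+y(r_+)\ge\frac{\omega\,\delta\,r_+(2r_++r_0)}{\ell^2}.
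$$

On the other hand, $a_+\le1$ and $s\le2H$ give

$$
\dot I\le2\omega\int_{r_0}^{r_+}(y+r^2H)\,dr=4\omega\delta\Big(1+\frac{r_+^2+r_+r_0+r_0^2}{\ell^2}\Big).
$$

Dividing, and using $r_+^2+r_+r_0+r_0^2\le r_+(2r_++r_0)$ and (21), we obtain

$$
\min\{\gamma,1-\gamma\}\le\frac{\dot I}{TS}\le4+\frac{2\ell^2}{r_+^2}.\tag{22}
$$

Thus $\dot I\sim TS$ holds uniformly for $r_+\ge\ell$ when $0<\gamma<1$.

The growth as $r_+^{-2}$ cannot be removed. Near extremality, (6) and (9) give $X/TS\to2r^2s/(r^2s-2)$, evaluated at the zero $r_e$ of $y$. At that point $r^2s-2=r^2(s-H+6/\ell^2)>0$. In BI theory $s-H<\beta^2$, so the limit exceeds $4/[r_e^2(\beta^2+6/\ell^2)]$. Every $r_e>0$ occurs for a suitable charge.

The inequality $H\le s$ also proves, for these theories, the differential bound proposed in [12]. At fixed charges, $m$ depends on $M$ additively, so $\partial r_\pm/\partial M=-1/m'(r_\pm)$. Let $w=\omega r^2[(1-\gamma)DH_D+\gamma BH_B]$. With one horizon, (8) gives $\partial\dot I/\partial M=2+w(r_+)/|m'(r_+)|\ge2$. With two horizons, $0<m'(r_-)<\omega r_-^2H\le\omega r_-^2s$, and therefore

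$$
\frac1T\frac{\partial\dot I}{\partial S}=\frac{\partial\dot I}{\partial M}=\frac{w(r_+)}{|m'(r_+)|}+\frac{w(r_-)}{m'(r_-)}\ge a_- .\tag{23}
$$

For $p=0$ the constant is $1-\gamma$. The same argument applies to planar horizons.

## 5 Summary and Discussion

We computed the late-time action growth of dyonic black holes in a general nonlinear electrodynamics. For planar black holes of causal theories it obeys the two-sided bound (1). The main step is the inequality (17) between the two horizons. In even dimensions both constants are optimal, already within BI theory.

The bound also distinguishes among boundary terms. In even dimensions the relation $\dot I\sim TS$ holds exactly for $0<\gamma<1$, and the neutral black hole is fastest exactly in the window (19). The value $\gamma=2/d$ lies in this window, maximizes the lower constant, and makes the action independent of the duality frame. For this value,

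$$
\frac{d-2}{d}\le\frac{\dot I}{TS}\le\frac{2(d-2)}{d-1},
$$

which is $\frac12\le\dot I/TS\le\frac43$ in four dimensions. The lower bound survives spherical curvature and arbitrary neutral hair.

Our bounds concern late times and static classical solutions. At finite times the rate can exceed its limiting value [16]. We have not treated rotation, charged scalars or massive gravity, and we do not claim that the upper constant in (22) is optimal.

## Appendix

We derive (12). Consider constant flat-space backgrounds with displacement $D$ along $z$ and magnetic fields $b_1,\dots,b_n$ in the transverse planes $(x_j,y_j)$. We assume that $H(D,b_1,\dots,b_n)$ is defined for all real values of its arguments. It is even in each argument and symmetric in the $b_j$. Causality means that, on these backgrounds, plane waves have non-negative second-order energy and speed at most one. Define the commuting operators

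$$
e_j=D\,\partial_D+b_j\,\partial_{b_j}.
$$

On the black hole all $b_j=B$, and $s=e_1H$.

*Waves in one plane.* Perturbations with components and dependence only along $(t,x_1,y_1,z)$ form a consistent truncation, because reflection of all other directions preserves them and the background. They obey a four-dimensional Lorentz-invariant electrodynamics.

Rotation invariance gives constitutive relations $(\mathbf E,\mathbf H)^T=\mathsf A\,(\mathbf D,\mathbf B)^T$, where $\mathsf A$ is a symmetric $2\times2$ matrix depending on the rotation scalars. Lorentz invariance requires $\mathbf E\times\mathbf H=\mathbf D\times\mathbf B$, that is, $\det\mathsf A=1$ [18,22]. Let $\mathsf C$ be the Hessian of $H$ in $u=(D,b_1)$.

For a wave along $x_1$, let $\xi$ and $\eta$ be the $y_1$ and $z$ components of $(\delta\mathbf D,\delta\mathbf B)$. The second-order energy is $\frac12(\xi\cdot\mathsf A\xi+\eta\cdot\mathsf C\eta)$. Hence $\mathsf C\ge0$, and $\mathsf A>0$ because its determinant is one. The field equations are

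$$
\partial_t\xi=-\varepsilon\,\mathsf C\,\partial_{x_1}\eta,\qquad\partial_t\eta=\varepsilon\,\mathsf A\,\partial_{x_1}\xi,\qquad\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

Since $-\varepsilon\mathsf A\varepsilon=\mathsf A^{-1}$, the squared speeds are the eigenvalues of $\mathsf A^{-1}\mathsf C$. Causality thus gives $0\le\mathsf C\le\mathsf A$. Now $e_1H=u\cdot\mathsf Au$ and $e_1^2H=u\cdot(\mathsf A+\mathsf C)u$, so for $u\neq0$

$$
0<e_1H\le e_1^2H\le2\,e_1H.\tag{24}
$$

In particular $s>0$.

The function $H$ is convex and even in each argument, so $DH_D\ge0$ and $BH_B\ge0$. By (24) it is unbounded along each axis. Hence $H\to\infty$ as $r\to0$.

For $n=1$, put $\chi(\lambda)=H(\lambda q,\lambda p)$ with $\lambda=r^{-2}$. Then $s=\lambda\,d\chi/d\lambda$, and (24) says $0\le\lambda\,d^2\chi/d\lambda^2\le d\chi/d\lambda$. With $\chi(0)=0$ this gives $H\le s\le2H$, as used in section 4.2.

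*Waves connecting two planes.* For $n\ge2$ and $B\ne0$, a perturbation $\delta A_{x_2}(x_1)$ at fixed $D$ adds a term $\sigma\,dx_1\wedge dx_2$ to $F$. The two affected skew-eigenvalues have product $B^2$ and sum of squares $2B^2+\sigma^2$. They are therefore $Be^{\pm\theta}$, with $\sigma=2B\sinh\theta$. Non-negativity of the second-order energy gives

$$
0\le\frac{d^2H}{d\theta^2}\Big|_{\theta=0}=(e_1-e_2)^2H=2\,(e_1^2H-e_1e_2H).\tag{25}
$$

Along the black hole, $-r\,d/dr=2(e_1+\dots+e_n)$. Equations (24) and (25) give

$$
-rs'=2\big[e_1^2H+(n-1)\,e_1e_2H\big]\le2n\,e_1^2H\le4ns.
$$

For $p=0$, in any dimension, $-r\,d/dr=2n\,e_1$, and (24) alone gives the same inequality. Thus $(r^{4n}s)'\ge0$, which completes the proof of (12).
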